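\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hx}{\hat{x}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{Pareto Optimality with Budgets Beyond Polymatroids:\\ Tight Bounds for Truthful Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For budget-constrained bidders, truthfulness and Pareto optimality are rarely compatible. Clinching auctions achieve both in polymatroidal environments, but no auction does so for general polytopes, heterogeneous items or decreasing marginal values. We determine how close to a Pareto-optimal outcome a truthful auction can come.

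Call an outcome $c$-Pareto-optimal if it is obtained from an exactly Pareto-optimal outcome by keeping the payments and withholding at most a $1-c$ fraction of each bidder's allocation. With public budgets, we give a deterministic truthful $1/2$-Pareto-optimal auction for every convex single-parameter environment, and a truthful $1/e$-Pareto-optimal auction for arbitrary multi-parameter valuations. The latter uses lotteries when goods are indivisible. We prove that both constants are best possible, even if only one bidder is constrained by a budget.

In thick markets for heterogeneous goods the guarantee tends to $1$, and truthfulness remains exact. With private budgets, we give a truthful-in-expectation auction whose outcome cannot be Pareto-improved using a $1/(e+1)$ fraction of the supply.
\end{abstract}

\section{Introduction}

For quasi-linear bidders, the VCG mechanism is truthful and efficient whatever the valuations and the feasibility constraints. Bidders in advertising and spectrum auctions are not quasi-linear, because they have budgets. Social welfare then has no nontrivial truthful approximation (see \cite{DP14}). The natural form of efficiency is \emph{Pareto optimality}: no exchange of goods and money should benefit a bidder or the auctioneer without hurting someone else.

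Dobzinski, Lavi and Nisan \cite{DLN12} achieved Pareto optimality for identical items and public budgets by adapting Ausubel's clinching auction \cite{Aus04}. Goel, Mirrokni and Paes Leme \cite{GMP12} asked which environments admit such an auction. They constructed one for every polymatroid, and showed that none exists for general polytopes or for decreasing marginal values. Heterogeneous items are also out of reach \cite{FLSS11,DHS15}.

These impossibility theorems concern exact optimality. They leave open whether a truthful auction can stay within a constant factor of a Pareto-optimal outcome, or whether the loss must grow with the size of the market. We show that a constant factor is achievable in the same generality in which VCG works, and we find the best constant.

\runin{Our Results and Techniques.}
An outcome is \emph{$c$-Pareto-optimal} if it becomes exactly Pareto-optimal once the auctioneer hands out some additional goods for free, enlarging each bidder's allocation by a factor of at most $1/c$. This is a guarantee for each bidder separately, and it does not relax the payments. For instance, a bidder who is rationed for lack of money must still spend exactly her budget. It implies that no Pareto improvement is possible with a $c$ fraction of the supply, and that the utilities of the bidders and the auctioneer cannot all be raised by a factor greater than $1/c$.

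For public budgets, the largest $c$ that a truthful and individually rational auction without positive transfers can guarantee is as follows.
\begin{center}
\begin{tabular}{lcl}
\hline
Class of environments & Best $c$ & \\
\hline
single-parameter, polymatroids & $1$ & \cite{GMP12}\\
single-parameter, all packing polytopes or convex sets & $1/2$ & Theorems \ref{thm:half} and \ref{thm:lower-half}\\
multi-parameter, including all combinatorial auctions & $1/e$ & Theorems \ref{thm:e} and \ref{thm:lower-e}\\
\hline
\end{tabular}
\end{center}

Both auctions start from a market equilibrium for the inflated budgets $B_i/c$, and then \emph{throttle} each bidder by withholding part of her equilibrium bundle. Throttling must keep the payment within budget for a bidder who displaces much of her competitors' value. It must also raise the payment to exactly the budget for a rationed bidder who displaces little. The constants $1/2$ and $1/e$ are the largest for which both tasks can be done at once.

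The difficulty in the matching impossibility results is that Pareto-optimal outcomes are far from unique. An auction may aim at any of them, and may choose differently at every profile. We use the incentives of the unconstrained bidders to tie these choices together.

We also treat private budgets. For arbitrary valuations we give an auction that admits no Pareto improvement with a $1/(e+1)$ fraction of the supply (Theorem~\ref{thm:private}). This guarantee is of a weaker kind, and we do not claim that its constant is optimal.

\runin{Applications to Sponsored Search.}
The auction of \cite{GMP12} handles many keywords and many slots, provided that each advertiser has one value per click and one quality factor. Our first auction allows arbitrary public click-through rates, which may depend on the advertiser, the keyword and the slot. Our second also allows a different private value for each keyword. If each page has one slot and budgets are small compared with the revenue of each keyword, a variant delivers a $1-\epsilon$ fraction of a Pareto-optimal allocation to every advertiser (Theorem~\ref{thm:thick}).

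\runin{Other Related Work.}
The closest work in technique is the Partial Allocation mechanism of Cole, Gkatzelis and Goel \cite{CGG13}. It divides goods without money and gives each agent at least $1/e$ of her proportionally fair bundle. The idea of scaling a bundle by the exponential of an externality is theirs. They also show that no truthful mechanism guarantees more than $1/2$ for their benchmark, and they obtain a factor near $1$ when all goods are in high demand. In our problem, bidders trade off value against money, and truthful payments must exactly exhaust the budgets of rationed bidders. Our impossibility results must also work without a fixed benchmark.

The convex program we use is the quasi-linear Eisenberg--Gale program \cite{CYZ07,CDG17}. Its solutions are the first-price pacing equilibria of Conitzer et al.\ \cite{CKP22}, which Afiouni and Kroer \cite{AK26} extend to general convex environments. Our device for deterring overstated budgets is due to Bhattacharya et al.\ \cite{BCMX10}.

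Exact Pareto optimality has been obtained by clinching in several other single-parameter settings \cite{FLSS11,CHLS12,GMP14,HS22}. Hafalir, Ravi and Sayedi \cite{HRS12} study a different notion of near Pareto optimality, for a single good and in equilibrium. Dobzinski and Paes Leme \cite{DP14} regard Pareto optimality as a binary property and propose approximating \emph{liquid welfare} instead; see also \cite{LX15,FLP19}. That objective ignores all value above a bidder's budget, so it does not measure distance to the Pareto frontier.

\runin{Impossibility results.}
Besides \cite{GMP12}, exact Pareto optimality is ruled out for deterministic auctions with private budgets in \cite{DLN12}, and for various multi-parameter domains in \cite{FLSS11,LM12,DHS15,Le18}. In our terms, all of these are statements about $c=1$. Our proofs do not rely on them.

\section{Auctions for Convex Environments}\label{sec:model}

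There are $n$ players. Player $i$ receives a bundle $x_i\in\R_+^{d_i}$, and the allocation $x=(x_1,\dots,x_n)$ must lie in an \emph{environment} $X$ that is nonempty, compact, convex and downward closed. She has a private valuation $v_i\in\R_+^{d_i}$ and a budget $B_i\in(0,\infty]$. Her utility is $u_i=v_i\cdot x_i-p_i$ if her payment $p_i$ is at most $B_i$, and $-\infty$ otherwise. The auctioneer's utility is $\sum_i p_i$. Budgets are public except in Section~\ref{sec:private}.

The environment is \emph{single-parameter} if all $d_i=1$; this is the model of \cite{GMP12}. Arbitrary valuations over finitely many bundles are covered by using one coordinate per bundle, recording the probability of receiving it. For a randomized auction, all definitions refer to the expected outcome, except that budgets must always be respected.

An auction is \emph{admissible} if it has the following properties.
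\begin{itemize}
\item \emph{Truthfulness:} reporting $v_i$ is a dominant strategy.
\item \emph{Individual rationality:} a truthful player has $u_i\ge0$.
\item \emph{Feasibility and no positive transfers:} $x\in X$ and $0\le p_i\le B_i$.
\end{itemize}

An \emph{outcome} is a pair $(x,p)$ with $x\in X$ and $p\le B$; here payments may be negative. One outcome \emph{improves} on another if none of the $n+1$ utilities is lower and at least one is higher. An outcome is \emph{Pareto-optimal} if no outcome improves on it. We use the following dual form of the characterization in \cite{GMP12}.

\begin{lemma}\label{lem:cert}
An outcome $(x,p)$ is Pareto-optimal if there is $\lambda\in(0,1]^n$ such that
\begin{enumerate}
\item $x$ maximizes $\sum_i\lambda_i v_i\cdot x_i$ over $X$, and
\item $p_i=B_i$ whenever $\lambda_i<1$.
\end{enumerate}
If $X$ is a polytope, the converse holds.
\end{lemma}

\begin{proof}
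The two conditions say that $(x,p)$ maximizes
\begin{equation}\label{eq:weighted}
\sum_i\lambda_iu_i+\sum_ip_i=\sum_i\lambda_iv_i\cdot x_i+\sum_i(1-\lambda_i)p_i
\end{equation}
over all outcomes. An improvement would increase this quantity.

If $X$ is a polytope, the outcomes form a polyhedron. A Pareto-optimal outcome solves the linear program that maximizes the sum of the $n+1$ utilities subject to none of them decreasing. Let $\alpha\ge0$ be optimal dual multipliers for these $n+1$ constraints. Then $(x,p)$ maximizes the sum of the utilities with weights $1+\alpha$ over all outcomes. Dividing by the auctioneer's weight gives \eqref{eq:weighted} with $\lambda>0$. Since payments are unbounded below, $\lambda_i\le1$.
\end{proof}

\begin{defn}[approximate Pareto optimality]\label{def:cpo}
Let $c\in(0,1]$. An outcome $(x,p)$ is \emph{$c$-Pareto-optimal} if there is $\hx\in X$, called its \emph{target}, such that $(\hx,p)$ is Pareto-optimal and $c\hx\le x\le\hx$ coordinatewise. An auction is $c$-Pareto-optimal if all its outcomes are.
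\end{defn}

This implies other natural guarantees. The first one below is in the spirit of Debreu's coefficient of resource utilization \cite{Deb51}.

\begin{lemma}\label{lem:weak}
Let $(x,p)$ be $c$-Pareto-optimal with target $\hx$.
\begin{enumerate}
\item The outcome $(c\hx,p)$ is Pareto-optimal in the environment $cX$. In particular, no outcome with allocation in $cX$ improves on $(x,p)$.
\item No outcome gives each player and the auctioneer more than $1/c$ times their utility in $(x,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x'\in cX$ and $(x',p')$ improves on $(c\hx,p)$, then $x'+(1-c)\hx\in X$ and $(x'+(1-c)\hx,p')$ improves on $(\hx,p)$. This proves the first part, since $x\ge c\hx$. If $(x',p')$ violates the second part, then $(cx',cp')$ violates the first.
\end{proof}

In particular, an auctioneer who can enlarge the supply to $X/c$ can give every player at least her bundle in a Pareto-optimal outcome of $X$, at the payments of that outcome.

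\section{Throttled Auctions}\label{sec:auctions}

\runin{The paced allocation.}
Let $g_i:\R_+\to\R$ be concave and differentiable, with $g_i'>0$. Given the reports, choose
\[
\hx\in\arg\max_{x\in X}\sum_ig_i(v_i\cdot x_i),\qquad W_i=v_i\cdot\hx_i,\qquad\lambda_i=g_i'(W_i),
\]
breaking ties arbitrarily. The \emph{externality} of player $i$ at an allocation $x$ is
\[
h_i(x)=\max_{y\in X}\sum_{j\ne i}g_j(v_j\cdot y_j)-\sum_{j\ne i}g_j(v_j\cdot x_j).
\]
The function $h_i$ is convex and does not depend on player $i$'s report. Moreover,
\begin{equation}\label{eq:groves}
\hx\ \text{ maximizes }\ g_i(v_i\cdot x_i)-h_i(x)\ \text{ over }X.
\end{equation}

\begin{lemma}\label{lem:paced}
The allocation $\hx$ maximizes $\sum_i\lambda_iv_i\cdot x_i$ over $X$, and $0\le h_i(\hx)\le\lambda_iW_i$ for every $i$.
\end{lemma}

\begin{proof}
The first claim is the first-order condition at $\hx$. Let $y$ attain the maximum in the definition of $h_i$. By concavity and then the first claim,
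\[
0\le h_i(\hx)\le\sum_{j\ne i}\lambda_j(v_j\cdot y_j-W_j)\le\lambda_i(W_i-v_i\cdot y_i)\le\lambda_iW_i.\qedhere
\]
\end{proof}

Given $c\in(0,1]$, put $K_i=B_i/c$ and
\[
g_i(z)=\begin{cases}z,&z\le K_i,\\ K_i\bigl(1+\ln(z/K_i)\bigr),&z>K_i.\end{cases}
\]
We call the resulting $\hx$ the \emph{paced allocation} for $c$. It satisfies $\lambda_i\in(0,1]$ and $\lambda_iW_i=\min\{W_i,K_i\}$. Call player $i$ \emph{paced} if $W_i\ge K_i$. All other players have $\lambda_i=1$, so Lemmas \ref{lem:cert} and \ref{lem:paced} give:

\begin{fact}\label{fact:target}
If $p\le B$ and every paced player pays exactly $B_i$, then $(\hx,p)$ is Pareto-optimal.
\end{fact}

In both auctions below, a player with $B_i=\infty$ receives $\hx_i$ and pays $h_i(\hx)$. For her, this is truthful by \eqref{eq:groves} and individually rational by Lemma~\ref{lem:paced}. We therefore describe only the treatment of players with finite budgets. Like VCG, each auction solves $n+1$ optimization problems over $X$, which we assume are solved exactly.

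\runin{Single-parameter environments.}
A player who is not paced receives half of her paced bundle and pays half of her externality. At the bid where she becomes paced, she spends the rest of her budget on the withheld half.

\begin{algorithm}[h]
\caption{Throttled auction for single-parameter environments}\label{alg:half}
Compute the paced allocation $\hx$ for $c=1/2$, so that $K_i=2B_i$.\\
If $W_i<K_i$, set $x_i=\hx_i/2$ and $p_i=h_i(\hx)/2$.\\
If $W_i\ge K_i$, set $x_i=\bigl(1-h_i(\hx)/(2K_i)\bigr)\hx_i$ and $p_i=B_i$.
\end{algorithm}

\begin{theorem}\label{thm:half}
For every single-parameter environment and all budgets, Algorithm~\ref{alg:half} is admissible and $1/2$-Pareto-optimal.
\end{theorem}

\begin{proof}
Since $0\le h_i(\hx)\le K_i$, we have $\hx/2\le x\le\hx$ and $0\le p_i\le B_i$. By Fact~\ref{fact:target}, the outcome is $1/2$-Pareto-optimal.

For incentives, fix the other reports and write $K=K_i$, $B=B_i$. We may assume that $x_i>0$ for some $x\in X$. Let $H(z)=\min\{h_i(x):x\in X,\ x_i=z\}$. This function is convex and lower semicontinuous on a compact interval, and $H(0)=0$ because $X$ is downward closed. Let $z^*>0$ be the unique maximizer of $K\ln z-H(z)$, and put $\tau=K/z^*$. By the first-order condition, $z^*$ is the only $z>0$ that maximizes $y\mapsto(K/z)y-H(y)$.

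Let $z(t)$ be the value of $\hx_i$ when player $i$ reports $t$. By \eqref{eq:groves}, $h_i(\hx)=H(z(t))$, and $z(t)$ maximizes $g_i(tz)-H(z)$. Hence $z(t)$ also maximizes $\lambda_itz-H(z)$. There are two cases.
\begin{itemize}
\item If the report $t$ is paced, then $\lambda_it=K/z(t)$. So $z(t)=z^*$ and $t\ge\tau$.
\item Otherwise $z(t)$ maximizes $tz-H(z)$. Since $z^*$ maximizes $\tau z-H(z)$, we have $(t-\tau)(z(t)-z^*)\ge0$. Together with $tz(t)<K=\tau z^*$, this gives $t\le\tau$ and $z(t)\le z^*$.
\end{itemize}

Now let $t$ be the true value, and put $V=\max_{z\le z^*}(tz-H(z))\ge0$. A report $t'$ that is not paced yields utility $\frac12\bigl(tz(t')-H(z(t'))\bigr)\le V/2$. Every paced report yields the quantity $\xi=z^*-H(z^*)/(2\tau)$. We have $\xi\ge z^*/2$, because $\tau z^*-H(z^*)\ge-H(0)=0$. The utility of a paced report is
\begin{equation}\label{eq:paced-utility}
t\xi-B=\tfrac12\bigl(tz^*-H(z^*)\bigr)+(t-\tau)\bigl(\xi-z^*/2\bigr).
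\end{equation}
If $t$ is not paced, truth-telling yields $V/2$, and \eqref{eq:paced-utility} is at most $V/2$ because $t\le\tau$. If $t$ is paced, then $t\ge\tau$, so $V$ is attained at $z^*$ and \eqref{eq:paced-utility} is at least $V/2$. In both cases truth-telling is optimal and yields nonnegative utility.
\end{proof}

\runin{Multi-parameter environments.}
A player can now change the direction of her bundle as well as its size, so there is no single threshold at which to collect the rest of her budget. We throttle continuously instead, according to her \emph{market power}
\[
\mu_i=\frac{\min\{W_i,K_i\}-h_i(\hx)}{K_i}.
\]
By Lemma~\ref{lem:paced}, $\mu_i\in[0,1]$.

\begin{algorithm}[h]
\caption{Throttled auction for general environments, with parameter $c$}\label{alg:e}
Compute the paced allocation $\hx$ for $c$.\\
Set $f_i=c\,e^{\mu_i}$, \quad $x_i=f_i\hx_i$, \quad $p_i=B_i-f_i\,(K_i-W_i)^+$.
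\end{algorithm}

The next lemma holds for every $c$. Feasibility of $x$ is a separate matter, and is guaranteed when all $f_i\le1$.

\begin{lemma}\label{lem:truthful}
For every $c\in(0,1]$, the rule in Algorithm~\ref{alg:e} is truthful and individually rational, and $0\le p_i\le B_i$.
\end{lemma}

\begin{proof}
Fix the other reports and drop the index $i$ from $B,K,W,g,h,f$. Define
\[
E(z)=B\,e^{g(z)/K}=\begin{cases}B\,e^{z/K},&z\le K,\\ e\,c\,z,&z>K.\end{cases}
\]
Its derivative $E'(z)=c\,e^{\min\{z,K\}/K}$ is nondecreasing, so $E$ is convex. Also,
\[
E(z)-zE'(z)=E'(z)(K-z)^+.
\]

Consider any report of player $i$. Let $\hx$, $W$ and $f=e^{-h(\hx)/K}E'(W)$ be computed from that report, and let $v_i$ be her true valuation. Then
\begin{align*}
u_i+B&=f\,v_i\cdot\hx_i+f\,(K-W)^+\\
&=e^{-h(\hx)/K}\bigl[E(W)+E'(W)(v_i\cdot\hx_i-W)\bigr]\\
&\le e^{-h(\hx)/K}E(v_i\cdot\hx_i)
=B\exp\Bigl(\frac{g(v_i\cdot\hx_i)-h(\hx)}{K}\Bigr).
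\end{align*}
For the truthful report the inequality is an equality, and by \eqref{eq:groves} the last expression takes its maximum over $X$. This proves truthfulness. The maximum is at least $B$, because $g\ge0$ and $h$ vanishes somewhere on $X$. This proves individual rationality.

Clearly $p_i\le B$, with equality if $W\ge K$. If $W<K$, then $f(K-W)\le B\,e^{W/K}(1-W/K)\le B$, so $p_i\ge0$.
\end{proof}

\begin{theorem}\label{thm:e}
For every environment and all budgets, Algorithm~\ref{alg:e} with $c=1/e$ is admissible and $1/e$-Pareto-optimal.
\end{theorem}

\begin{proof}
We have $f_i=e^{\mu_i-1}\in[1/e,1]$, and paced players pay $B_i$. Apply Lemma~\ref{lem:truthful} and Fact~\ref{fact:target}.
\end{proof}

\section{Sponsored Search and other applications}\label{sec:applications}

The two theorems cover the following settings.
\begin{itemize}
\item \emph{AdWords with general quality factors.} For arbitrary public click-through rates, the feasible vectors of clicks form a packing polytope, which need not be a scaled polymatroid. Theorem~\ref{thm:half} applies.

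\item \emph{Heterogeneous divisible goods.} Players have private additive valuations, and the goods may be subject to any public packing constraints. Theorem~\ref{thm:e} gives a deterministic auction.

\item \emph{Combinatorial and multi-unit auctions.} Valuations over bundles of indivisible items are arbitrary, which includes decreasing marginal values. To run Algorithm~\ref{alg:e}, draw an allocation from a lottery with marginals $\hx$. Independently draw one uniform number in $[0,1]$, and serve player $i$ if it is at most $f_i$. Truthfulness and individual rationality hold in expectation. Every allocation in the lottery maximizes $\sum_i\lambda_iv_i\cdot x_i$. So with probability at least $1/e$ everyone is served, and the realized outcome is \emph{exactly} Pareto-optimal.
\end{itemize}

\subsection{Thick markets}

Consider additive players and divisible goods in unit supply: $X=\{x\ge0:\sum_ix_{ij}\le1\text{ for all }j\}$. In sponsored search, good $j$ is the whole traffic of a keyword. The paced allocation defines prices $\pi_j=\max_k\lambda_kv_{kj}$. By Lemma~\ref{lem:paced}, a good with a positive price is fully allocated to players attaining this maximum. Hence
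\begin{equation}\label{eq:spend}
\pi\cdot\hx_k=\lambda_kW_k\le K_k,\quad\text{with equality if }\lambda_k<1.
\end{equation}
Let $\pi^{-i}$ be the corresponding prices in the market without player $i$.

\begin{lemma}\label{lem:thick}
If $B_i<\infty$ and $\pi^{-i}>0$, then $\mu_i\le K_i/\min_j\pi^{-i}_j$ for every report of player $i$.
\end{lemma}

\begin{proof}
Let $y$, $\lambda'$ and $\pi'=\pi^{-i}$ be the allocation, multipliers and prices without $i$. By concavity,
\[
h_i(\hx)\ge\sum_{k\ne i}\lambda'_kv_k\cdot(y_k-\hx_k)\ge\sum_j\pi'_j-\sum_{k\ne i}\pi'\cdot\hx_k\ge\pi'\cdot\hx_i.
\]
Let $\rho=\max_j\pi_j/\pi'_j$. By \eqref{eq:spend}, $K_i\mu_i\le(\pi-\pi')\cdot\hx_i\le(\rho-1)\,\pi'\cdot\hx_i$. If $\rho\le1$ we are done. Otherwise $\mu_i\le\rho-1$, because $\pi'\cdot\hx_i\le h_i(\hx)\le K_i$.

Let $S$ be the set of goods with $\pi_j=\rho\pi'_j$. Let $A$ be the set of players other than $i$ who receive part of a good in $S$ under $\hx$. For $k\in A$ and such a good $j$, we have $\lambda_kv_{kj}=\rho\pi'_j\ge\rho\lambda'_kv_{kj}$, so $\lambda_k\ge\rho\lambda'_k$. Thus $\lambda'_k<1$, and $\pi'\cdot y_k=K_k$. Every good $l$ that $k$ receives under $y$ lies in $S$, since $\pi_l\ge\lambda_kv_{kl}\ge\rho\lambda'_kv_{kl}=\rho\pi'_l$. Writing $\pi(S)=\sum_{j\in S}\pi_j$, we get
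\[
\rho\,\pi'(S)=\pi(S)\le K_i+\sum_{k\in A}K_k\le K_i+\pi'(S).
\]
Therefore $\rho-1\le K_i/\min_j\pi'_j$.
\end{proof}

\begin{theorem}\label{thm:thick}
Let $\epsilon\in(0,1]$ and $c=e^{-\epsilon}$. There is a deterministic auction for additive players and divisible goods that is admissible at all profiles. It is $c$-Pareto-optimal, and hence $(1-\epsilon)$-Pareto-optimal, at every profile where $K_i\le\epsilon\min_j\pi_j^{-i}$ for all $i$ with $B_i<\infty$.
\end{theorem}

\begin{proof}
For $B_i<\infty$, let $\bar\mu_i=\min\{1,K_i/\min_j\pi_j^{-i}\}$, read as $1$ if some price is zero. Then $\mu_i\le\bar\mu_i$. Run Algorithm~\ref{alg:e} and multiply both $x_i$ and $p_i$ by $\gamma_i=\min\{1,e^{\epsilon-\bar\mu_i}\}$. This factor does not depend on player $i$'s report, so the conclusions of Lemma~\ref{lem:truthful} persist. The allocation is feasible because $\gamma_if_i\le e^{\mu_i-\bar\mu_i}\le1$. Under the stated condition every $\gamma_i$ equals $1$. Then $c\hx\le x\le\hx$ and Fact~\ref{fact:target} applies.
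\end{proof}

\subsection{Private budgets}\label{sec:private}

Now each player also reports a budget $B_i\in(0,\infty)$. Compute $\hx$, $W_i$, $\lambda_i$ and $h_i$ as in Section~\ref{sec:auctions}, but with $g_i(z)=B_i\ln(1+z/B_i)$. Put $f_i=e^{-h_i(\hx)/B_i}$. Player $i$ receives $f_i\hx_i$. She pays $B_i$ with probability $1-f_i$, and nothing otherwise.

\begin{theorem}\label{thm:private}
For every environment, this auction is truthful in valuations and budgets and individually rational, both in expectation. No outcome with allocation in $X/(e+1)$ improves on its expected outcome.
\end{theorem}

\begin{proof}
Let $(v_i,B_i)$ be the true type, and define
\[
\psi(x,\beta)=e^{-h_i(x)/\beta}(v_i\cdot x_i+\beta)-\beta
=e^{-h_i(x)/\beta}\Bigl(v_i\cdot x_i-\beta\bigl(e^{h_i(x)/\beta}-1\bigr)\Bigr).
\]
A report with budget $\beta\le B_i$ that leads to $\hx$ has expected utility $\psi(\hx,\beta)$. The quantity $\psi(x,B_i)$ is an increasing function of $g_i(v_i\cdot x_i)-h_i(x)$. So by \eqref{eq:groves}, truth-telling yields $\max_x\psi(x,B_i)$, which is nonnegative because $h_i$ vanishes somewhere. Both factors in the second expression for $\psi$ are nondecreasing in $\beta$, and the first is positive. Hence $\psi(x,\beta)\le\max\{0,\psi(x,B_i)\}$ for $\beta\le B_i$. A report with $\beta>B_i$ has utility $-\infty$ if $h_i(\hx)>0$, and $\psi(\hx,B_i)$ otherwise. This proves the first claim.

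For the second, note that $\lambda_i=B_i/(B_i+W_i)$. Lemma~\ref{lem:paced} gives $h_i(\hx)\le\lambda_iW_i\le B_i$, so $f_i\ge1/e$. Individual rationality gives $f_i\ge\lambda_i$. We evaluate \eqref{eq:weighted} with the weights $\nu_i=\min\{1,(e+1)\lambda_i\}$. By Lemma~\ref{lem:paced}, its value at any outcome with allocation in $X/(e+1)$ is at most
\[
\sum_i\lambda_iW_i+\sum_i(1-\nu_i)B_i.
\]
Its value at our outcome is
\[
\sum_if_i\bigl(\nu_i(W_i+B_i)-B_i\bigr)+\sum_i(1-\nu_i)B_i.
\]
If $\nu_i=1$, the $i$th term of the first sum is $f_iW_i\ge\lambda_iW_i$. Otherwise it is $f_i\,e\,B_i\ge B_i\ge\lambda_iW_i$. All weights are positive, so no improvement exists.
\end{proof}

\section{Limitations of truthful auctions}\label{sec:lower}

We now show that the constants in Theorems \ref{thm:half} and \ref{thm:e} are optimal. We assume nothing about how an auction chooses its targets, or about its running time. For each profile we fix one target and one vector $\lambda$ given by Lemma~\ref{lem:cert}.

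\subsection{Single-parameter environments}

Goel, Mirrokni and Paes Leme \cite{GMP12} give an exactly Pareto-optimal auction for two players when only one has a budget. With more players, one binding budget already forces the worst case.

\begin{theorem}\label{thm:lower-half}
For every $c>1/2$, there are a single-parameter packing polytope and finite budgets for which no admissible auction is $c$-Pareto-optimal.
\end{theorem}

The idea is as follows. When all goods cost about $1$, a player with budget $1$ has a target below $2$. When two units are nearly free and further units cost about $1$, her target must exceed $2$, or she could not be induced to spend her budget. We move from the first situation to the second by lowering competitors' bids one at a time. The environment is arranged so that crossing $2$ would reward a competitor for lowering his bid.

\runin{The environment.}
Choose an integer $N$ such that $\eta=2/N$ satisfies $14\eta\le2c-1$. The players are $0,1,\dots,N+1$. Player $0$ competes with player $j\le N$ for a small lot of size $\eta$, and with player $N+1$ for a large lot of size $1$. Her use of the large lot slightly benefits players $1,\dots,N$. Formally, $P$ consists of all $x\ge0$ for which there are $y_j\in[0,\eta]$ and $y_*\in[0,1]$ with
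\[
x_0\le\sum_{j=1}^Ny_j+y_*,\qquad x_j\le\eta-y_j+\eta^2y_*\quad(1\le j\le N),\qquad x_{N+1}\le1-y_*.
\]
Let $B_0=1$, and let all other budgets be $2$. For $0\le k\le N$, \emph{profile $k$} is
\[
v_j=j\eta^2\quad(1\le j\le k),\qquad v_j=1+j\eta^2\quad(k<j\le N),\qquad v_{N+1}=1+5\eta.
\]
Player $0$ has a value $t\in\{3\eta,1,T\}$, where $T=1+6\eta$.

Suppose an admissible $c$-Pareto-optimal auction exists. By individual rationality, each player $j\ge1$ pays less than $2$, so $\lambda_j=1$. The target therefore maximizes $bx_0+\sum_{j\ge1}v_jx_j$, where $b=\lambda_0t\le t$, and $b=t$ unless $p_0=1$. The inequalities defining $P$ are tight at the target, and the corresponding $y$ maximizes
\[
\sum_{j=1}^N(b-v_j)y_j+(b-v_*)y_*,\qquad\text{where }v_*=v_{N+1}-\eta^2\sum_{j=1}^Nv_j.
\]
Since $\eta^2\sum_{j\le N}v_j\le2\eta(1+2\eta)<3\eta$, the lot prices satisfy $0<v_1<\dots<v_N<v_*<T$. Player $0$'s target contains all lots priced below $b$ and nothing from lots priced above $b$. So the lots are filled in order, and for $1\le j\le N$,
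\begin{equation}\label{eq:probe}
\hx_j=0\iff y_j=\eta\text{ and }y_*=0\iff j\eta\le\hx_0\le2.
\end{equation}
Let $a_k$ be the value of $\hx_0$ at profile $k$ when $t=T$.

\begin{fact}\label{fact:start}
$a_0\le2$.
\end{fact}

\begin{proof}
At profile $0$ all prices exceed $1$, so the type $t=1$ receives nothing and pays nothing. By reporting $T$ she would obtain utility at least $ca_0-1$. Hence $a_0\le1/c<2$.
\end{proof}

\begin{fact}\label{fact:push}
$a_k\ge(k+1)\eta$ for $0\le k\le N$.
\end{fact}

\begin{proof}
At profile $k$, the type $t=3\eta$ pays at most $9\eta<1$. So $b=3\eta$, and her target is $a=k\eta$. She receives some $z\ge ca$ and pays at most $3\eta z$.

If the type $T$ pays less than $1$, then $b=T$ and $a_k=3$. Otherwise, truthfulness gives $Ta_k-1\ge(T-3\eta)z\ge ca$. Since $a\le2$,
\[
1+ca-T(a+\eta)=1-(1-c)a-\eta-6\eta(a+\eta)\ge2c-1-14\eta\ge0.
\]
Hence $a_k\ge a+\eta$.
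\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-half}]
We show by induction that $a_k\le2$ for all $k$, starting from Fact~\ref{fact:start}. Suppose $a_k\le2$ and $k<N$. By Fact~\ref{fact:push} and \eqref{eq:probe}, player $k+1$ has target zero at profile $k$, so he receives nothing. Profile $k+1$ differs only in that his bid is lower. Truthful allocation rules are monotone, so he again receives nothing. As $x\ge c\hx$, his target is again zero, and \eqref{eq:probe} gives $a_{k+1}\le2$.

Thus $a_N\le2$, whereas Fact~\ref{fact:push} gives $a_N\ge2+\eta$.
\end{proof}

\subsection{Multi-parameter environments}

For a finite set $\Omega$ of alternatives, let $X_\Omega$ be the polytope of pairs $x_1,x_2\in\R_+^\Omega$ such that $x_1\le q$ and $x_2\le q$ for some probability vector $q$ on $\Omega$. In words, the auctioneer draws an alternative and may exclude either player from it.

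\begin{theorem}\label{thm:lower-e}
For every $c>1/e$, there is a finite set $\Omega$ such that no admissible auction for $X_\Omega$ with $B_1=1$ and $B_2=\infty$ is $c$-Pareto-optimal.
\end{theorem}

The same bound holds for combinatorial auctions with two bidders (Appendix~\ref{app:comb}).

Write $v$ and $w$ for the valuations of players $1$ and $2$. We first add a large constant to $w$, which does not change the ranking of alternatives. In the limit, player $2$ is served with a probability that does not depend on $w$. His incentive constraints then restrict the target itself.

\begin{lemma}\label{lem:limit}
Suppose $X_\Omega$ has an admissible $c$-Pareto-optimal auction for these budgets. Then to each $(v,w)\in\R_+^\Omega\times\R^\Omega$ one can assign probability vectors $q,y$, a vector $x\ge0$ and numbers $\lambda,p\in[0,1]$ such that:
\begin{enumerate}
\item[(a)] $q$ is supported on maximizers of $w+\lambda v$, and $p=1$ if $\lambda<1$;
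\item[(b)] $x\le q$, and $x(a)\ge c\,q(a)$ whenever $v(a)>0$;
\item[(c)] for fixed $w$, the rule $v\mapsto(x,p)$ is truthful and individually rational;
\item[(d)] $cq\le y\le q/c$, and $(w-w')\cdot\bigl(y(v,w)-y(v,w')\bigr)\ge0$ for all $v,w,w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $w>0$. The target maximizes $\lambda v\cdot\hx_1+w\cdot\hx_2$ for some $\lambda\in(0,1]$. Hence $q=\hx_2$ is a probability vector supported on maximizers of $w+\lambda v$. Also $\hx_1\le q$, with equality on the support of $v$. So (a)--(c) hold with $x=x_1$ and $p=p_1$.

Fix $v$. Adding two incentive constraints of player $2$ gives weak monotonicity \cite{BCL06}: $(w-w')\cdot(x_2(v,w)-x_2(v,w'))\ge0$ for $w,w'>0$. Let $\sigma(w)=\one\cdot x_2(v,w)\in[c,1]$, and let $\sigma^*$ be its supremum over $w>0$. For any $w\in\R^\Omega$, any $w'>0$ and all large $t$, weak monotonicity between $w+t\one$ and $w'$ gives
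\[
t\bigl(\sigma(w+t\one)-\sigma(w')\bigr)\ge-2\|w-w'\|_\infty.
\]
Hence $\sigma(w+t\one)\to\sigma^*$ as $t\to\infty$.

Fix one nonprincipal ultrafilter on the positive integers. For every $(v,w)$, take the limit along this ultrafilter, in $t$, of $(q,x_1,\lambda,p_1,x_2/\sigma^*)$ at the profile $(v,w+t\one)$. Call the limit $(q,x,\lambda,p,y)$. Properties (a)--(c) are closed conditions, so they pass to the limit. So does weak monotonicity. Finally, $y$ has total mass $1$, and $cq\le y\le q/c$ follows from $cq\le x_2\le q$ and $c\le\sigma^*\le1$.
\end{proof}

We will build a chain of alternatives $a_0,\dots,a_m$ whose cost to player $2$ rises from $0$ to $1/c$. Player $1$ must be able to obtain $a_m$ with probability about $c$. Each step back along the chain will multiply this probability by about $1+1/m$, so that she obtains $a_0$ with probability about $ec>1$.

\runin{The environment.}
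Let $K=1/c<e$. Choose $m\ge2$ such that $r=1+1/(m+1)$ satisfies $r^mc>1$. Let $\delta=K/m$, and fix $\delta'$ with $K/(m+1)<\delta'<\delta$. For a large integer $M$, let $\Omega=\{0,1,\dots,6M\}^m$. Let $T_0,\dots,T_{m-1}$ be the coordinate functions on $\Omega$, viewed as valuations of player $1$. Suppose an admissible $c$-Pareto-optimal auction exists, and apply Lemma~\ref{lem:limit}. Constants in $O(\cdot)$ depend only on $c$, $m$ and $\delta'$.

The first step finds, for each $T_k$, a level of value at which the auction will not raise player $1$'s value by the factor $r$ at a cost of $\delta'$.

\begin{fact}\label{fact:level}
For each $k<m$ there is a multiple $\theta_k$ of $m+1$ in $[\sqrt M,4M]$ with the following property. If $T_k(a)=\theta_k$ and $T_k(a')=r\theta_k$, then there is $w'$ with $w'(a)-w'(a')=\delta'$ such that $y(T_k,w')$ is supported on $\{a,a'\}$ and has mass $O(1/\sqrt M)$ at $a'$.
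\end{fact}

\begin{proof}
Write $T=T_k$. Let $\phi(j)=j/M+j^2/M^3$ and $w^0=-\phi\circ T$. Let $S$ be the support of $q(T,w^0)$, and let $\ell$ be the least value of $T$ on $S$. By (a) and the strict convexity of $\phi$, the function $T$ takes values in $\{\ell,\ell+1\}$ on $S$.

Consider the valuation $T/M$ against $w^0$. For $\lambda\le1$, the function $w^0+\lambda T/M$ is maximized only where $T=0$, so this type obtains no value. She does not gain by reporting $T$, so $T\cdot x(T,w^0)\le M$. By (b), $\ell\le KM$. Let $\theta=\theta_k$ be a multiple of $m+1$ in $[\ell+\sqrt M,\ell+2\sqrt M]$. For large $M$, it exists, exceeds $\ell+1$, and is at most $4M$.

Given $a$ and $a'$, which lie outside $S$, define
\[
w'=w^0\text{ on }S,\qquad w'(a)=-\phi(\ell)+1/M,\qquad w'(a')=w'(a)-\delta',
\]
and set $w'=w'(a)-6M-1$ elsewhere. For every $\lambda\in[0,1]$, the function $w'+\lambda T$ is strictly larger at $a$ than at any alternative outside $\{a,a'\}$. By (a) and (d), $y'=y(T,w')$ is supported on $\{a,a'\}$.

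The difference $D=w^0-w'$ vanishes on $S$, which is the support of $y(T,w^0)$. So (d) gives $D\cdot y'\le0$, that is,
\[
y'(a')\bigl(D(a')-D(a)\bigr)\le-D(a)=\phi(\theta)-\phi(\ell)+1/M=O(1/\sqrt M).
\]
Since $\theta\le KM+2\sqrt M$,
\[
D(a')-D(a)=\delta'-\bigl(\phi(r\theta)-\phi(\theta)\bigr)\ge\delta'-\frac K{m+1}-O(1/\sqrt M).
\]
For large $M$ this is at least a positive constant, and the claim follows.
\end{proof}

Define $a_0,\dots,a_m\in\Omega$ by their coordinates: for $0\le k<m$,
\[
T_k(a_k)=\theta_k,\qquad T_k(a_{k+1})=r\theta_k,\qquad T_k(a_j)=0\ \text{ for all other }j.
\]
Each $r\theta_k$ is an integer no larger than $6M$. The $a_j$ are distinct, since their sets of nonzero coordinates differ. Let $w^*(a_j)=-j\delta$, and let $w^*=-6M-1$ elsewhere. If $v\le6M$, then by (a), $q(v,w^*)$ is supported on $\{a_0,\dots,a_m\}$.

\begin{fact}\label{fact:chain}
For each $k<m$, the vector $q(T_k,w^*)$ has mass $O(1/\sqrt M)$ at $a_{k+1}$.
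\end{fact}

\begin{proof}
Suppose this mass is positive. Comparing $a_{k+1}$ with $a_k$ in (a) gives $\lambda(r-1)\theta_k\ge\delta$, so $\lambda\theta_k\ge(m+1)\delta>k\delta$. Thus $w^*+\lambda T_k$ is positive at $a_k$, and it is nonpositive at $a_j$ for $j\notin\{k,k+1\}$. So $y^*=y(T_k,w^*)$ is supported on $\{a_k,a_{k+1}\}$.

Take $w'$ from Fact~\ref{fact:level} with $a=a_k$ and $a'=a_{k+1}$, and let $y'=y(T_k,w')$. By (d),
\[
0\le(w^*-w')\cdot(y^*-y')=(\delta'-\delta)\bigl(y^*(a_{k+1})-y'(a_{k+1})\bigr).
\]
Hence $y^*(a_{k+1})\le y'(a_{k+1})=O(1/\sqrt M)$. The claim follows from $q\le y/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-e}]
Let $T_m$ be the valuation equal to $K+1/M$ at $a_m$ and to zero elsewhere. For $0\le k\le m$, let $z_k$ be the mass of $x(T_k,w^*)$ at $a_k$.

Consider $(T_m,w^*)$, and recall that $w^*(a_m)=-K$. If $\lambda=1$, then $a_m$ is the unique maximizer in (a), so $z_m\ge c$ by (b). Otherwise $p=1$, and individual rationality gives $z_m\ge1/(K+1/M)$. In both cases $z_m\ge c-O(1/M)$.

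Let $k<m$. By Fact~\ref{fact:chain} and (b), the type $T_k$ has utility at most $\theta_k\bigl(z_k+O(1/\sqrt M)\bigr)$. By reporting $T_{k+1}$ she would obtain at least $r\theta_kz_{k+1}-1$. Since $\theta_k\ge\sqrt M$, truthfulness gives $z_k\ge rz_{k+1}-O(1/\sqrt M)$. Therefore
\[
1\ge z_0\ge r^mc-O(1/\sqrt M),
\]
which is false for large $M$.
\end{proof}

\runin{Scope of the bounds.}
The constants are optimal for Definition~\ref{def:cpo}, in the worst case over environments. Particular environments allow more, as polymatroids and thick markets show. We do not know the best constant for AdWords with general quality factors. For the weaker requirement that no improvement exists within $cX$, we show that $c$ must be bounded away from $1$ (Appendix~\ref{app:weak}), but we do not determine its best value.

\appendix

\section{The bound for combinatorial auctions}\label{app:comb}

\begin{corollary}
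For every $c>1/e$, there is a combinatorial auction with two bidders and monotone valuations for which no admissible auction is $c$-Pareto-optimal.
\end{corollary}

\begin{proof}
Take $\Omega$ and the budgets from Theorem~\ref{thm:lower-e}, and let $\Omega$ be the set of items. Say that a bundle \emph{covers} $a$ for player $1$ if it contains $a$, and for player $2$ if it contains $\Omega\setminus\{a\}$. Extend a valuation on $\Omega$ to bundles by taking the best covered alternative, or zero if there is none.

Suppose the combinatorial auction has an admissible $c$-Pareto-optimal mechanism. Run it on the extended reports. In both the allocation and the target, replace each bundle by a covered alternative that is best under its owner's report, and drop bundles that cover nothing. If two disjoint bundles both cover something, they are $\{a\}$ and $\Omega\setminus\{a\}$ for some $a$. So the results lie in $X_\Omega$.

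The replacement is a nonnegative linear map, so it preserves $c\hx\le x\le\hx$. It preserves reported values, and the two environments have the same feasible pairs of values, so the target remains Pareto-optimal. It can only lower the true value of a player who misreports, so truthfulness is preserved. This contradicts Theorem~\ref{thm:lower-e}.
\end{proof}

\section{A constant loss under the weaker requirement}\label{app:weak}

\begin{corollary}
There are a single-parameter packing polytope $P$, budgets and a constant $c_0<1$ such that every admissible auction has an outcome that can be improved using an allocation in $c_0P$.
\end{corollary}

\begin{proof}
Take the instance of Theorem~\ref{thm:lower-half} for $c=1$. Its proof uses finitely many profiles. Suppose that for every $s<1$ some admissible auction admits no improvement within $sP$.

At each profile, separate the auction's utility vector from the convex set of vectors that are weakly dominated by the utilities of an outcome in $sP$. The separating weights are nonnegative and not all zero. Since payments are unbounded below, the auctioneer's weight is the largest, and we normalize it to $1$. By \eqref{eq:weighted}, we obtain $\lambda\in[0,1]^n$ with
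\[
\sum_i\lambda_iv_ix_i-\sum_i(1-\lambda_i)(B_i-p_i)\ \ge\ s\max_{x'\in P}\sum_i\lambda_iv_ix'_i.
\]
Let $s\to1$ along a sequence for which $(x,p,\lambda)$ converges at each of the finitely many profiles. The limit is admissible on these profiles. It satisfies both conditions of Lemma~\ref{lem:cert}, except that $\lambda_0$ may be zero. The proof of Theorem~\ref{thm:lower-half} covers this case, since $b=0$ forces $y=0$ and $\hx_0=0$. Applying that proof with $\hx=x$ gives a contradiction.
\end{proof}

\end{document}
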